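\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\GF}{{\rm GF}}
\newcommand{\Cay}{{\rm Cay}}
\newcommand{\ZZ}{\mathbb{Z}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Genuinely nonabelian partial difference sets\\ from a norm identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partial difference set (PDS) is genuinely nonabelian if no abelian group acts regularly on its strongly regular graph. Polhill, Davis, Smith, and Swartz obtained such a PDS in a group of order $q^3$ for every prime power $q$ and every divisor $r$ of $q+1$ with $1<r<q+1$. Their proof depends on Godsil's theory of Krein covers of complete graphs and on the geometry of a Hermitian generalized quadrangle. We give a short, self-contained proof, valid in every characteristic. The PDS is written down explicitly, and its parameters follow from one identity for the norm of $\GF(q^2)$. We also include brief proofs of their result on triangular graphs and of their result on groups of order $512$, which originally required a computer.
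\end{abstract}

\section{Motivation and Overview}
\label{sec:intro}

\noindent
``\dots in many cases the neighbourhoods of a vertex in these covers are new strongly regular graphs.'' (\cite{Godsil_1992})

\vskip12pt
A partial difference set (PDS) encodes a strongly regular graph (SRG) together with a group acting regularly on its vertices; definitions are given in Section~\ref{PDS}. In an abelian group, a candidate set can be tested one character at a time, and Ma's survey \cite{Ma_1994} shows how productive this has been. Nonabelian examples have often been found in the opposite order: one first knows that a graph is strongly regular and then locates a regular subgroup of its automorphism group. See \cite{Nelson_Swartz, Transfer} for recent work in the nonabelian setting.

Polhill, Davis, Smith, and Swartz \cite{PDSS} took this route to two infinite families of PDSs whose parameters are impossible in abelian groups. One comes from triangular graphs. The other, which is the deeper result and our main subject, comes from Godsil's SRGs on $q^3$ vertices \cite{Godsil_1992}. Godsil uses spherical designs to prove that vertex neighborhoods are strongly regular in those covers of complete graphs that meet the Krein bound, and he builds such covers from generalized quadrangles. The proof in \cite{PDSS} quotes these results, realizes the graphs using an ovoid of ${\rm H}(3,q^2)$, and exhibits a regular group. Abelian groups are then excluded by duality for abelian PDSs.

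Our aim is to prove the same theorem without any of these ingredients. We divide the nonidentity elements of a group of order $q^3$ into $q+1$ classes, labeled by the elements of norm $1$ in $\GF(q^2)$, and take the union of the classes labeled by a subgroup. The only product that requires a calculation is found by counting the solutions of $z^{q+1}=t$.

The closest work to this approach is that of Muzychuk and Ryabov \cite{MR}. For odd $q$, they use cyclotomic Schur rings to construct a linked system of relative difference sets in the Heisenberg group, whose members multiply in the same way as the sets in our Lemma~\ref{lem:product} \cite[Theorem 1.1]{MR}. By calculating modulo the sum of the group elements, they show that any closed linked system of this kind is graded by a group \cite[Proposition 4.1]{MR}. They also show that a reversible member yields a PDS with the parameters of the case $r=(q+1)/2$ \cite[Lemma 3.1]{MR}. Thus we do not claim the product rule as new for odd $q$. Our simplification has two parts. We choose coordinates in which the grading is visible and the product rule reduces to a single identity, in even and odd characteristic alike. We then multiply the proposed PDS by its complement instead of squaring it, so that the exceptional products (a class times its inverse) never occur. No result of \cite{Godsil_1992}, \cite{MR}, or \cite{PDSS} is used in the proofs.

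Section~\ref{PDS} fixes the group ring notation. Section~\ref{gen.nonabelian} begins with the obstruction in abelian groups, deals quickly with triangular graphs (Theorem~\ref{thm:triangular}), and then proves the main result (Theorem~\ref{thm:main}). Section~\ref{sect:future} produces a second regular group when $q$ is even and closes with a question.

\section{SRGs, Cayley Graphs, and PDSs}
\label{PDS}

A $(v,k,\lambda,\mu)$ \textit{SRG} is a $k$-regular graph on $v$ vertices in which two distinct vertices have $\lambda$ common neighbors if they are adjacent and $\mu$ common neighbors otherwise. Edgeless and complete graphs are excluded, so $0<k<v-1$.

Let $G$ be a finite group. In the group ring $\ZZ[G]$, we identify a subset of $G$ with the sum of its elements, and an integer with the corresponding multiple of the identity. Since $gG=Gg=G$ for every $g\in G$, the integer multiples of $G$ form a two-sided ideal. We write $\equiv$ for congruence modulo this ideal.

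\begin{defn}
Let $|G|=v$, and let $S$ be an inverse-closed subset of $G\setminus\{1\}$ of size $k$, where $0<k<v-1$. We call $S$ a $(v,k,\lambda,\mu)$ \textit{PDS} if
\begin{equation}
\label{eq:PDS}
S^2=k+\lambda S+\mu(G-S-1).
\end{equation}
\end{defn}

Equation \eqref{eq:PDS} says that the Cayley graph $\Cay(G,S)$, in which $x$ and $y$ are adjacent when $xy^{-1}\in S$, is a $(v,k,\lambda,\mu)$ SRG. Conversely, a graph is a Cayley graph of any group that acts regularly on its vertices, so a group acting regularly on an SRG contains a PDS with the same parameters.

The \textit{eigenvalues} of a PDS are the numbers $\theta_1,\theta_2$ determined by
\begin{equation}
\label{eq:eigen}
\mu=k+\theta_1\theta_2,\qquad \lambda=\mu+\theta_1+\theta_2.
\end{equation}
They will always be integers below. In these terms, \eqref{eq:PDS} reads
\begin{equation}
\label{eq:factor}
(S-\theta_1)(S-\theta_2)=\mu G.
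\end{equation}

\begin{lemma}
\label{lem:criterion}
Let $S$ be an inverse-closed subset of $G\setminus\{1\}$ of size $k$, where $0<k<|G|-1$. If $(S-\theta_1)(S-\theta_2)\equiv 0$ for some integers $\theta_1,\theta_2$, then $S$ is a PDS with $\lambda$ and $\mu$ given by \eqref{eq:eigen}.
\end{lemma}

\begin{proof}
The product is a multiple of $G$, and the coefficient of the identity in it is $k+\theta_1\theta_2$. This gives \eqref{eq:factor}.
\end{proof}

\section{Genuinely Nonabelian PDSs}
\label{gen.nonabelian}

The following terminology is from \cite{PDSS}.

\begin{defn}
A PDS $S$ in $G$ is \textit{genuinely nonabelian} if no abelian group of automorphisms of $\Cay(G,S)$ is regular on vertices.
\end{defn}

This certainly holds if no abelian group contains a PDS with the parameters of $S$, and we will prove this stronger property for both families. The obstruction is part of a known result (see \cite[Theorem 6.1]{Ma_1994}), and the proof we give is the standard argument from multiplier theory.

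\begin{lemma}
\label{lem:abelian}
Suppose that an abelian group $A$ contains a PDS $S$ with integer eigenvalues $\theta_1,\theta_2$. Then every prime $\ell$ dividing $\theta_1-\theta_2$ divides $|A|$.
\end{lemma}

\begin{proof}
Work in the commutative ring $\GF(\ell)[A]$. By \eqref{eq:factor} we have $(S-\theta_1)^2=\mu A$, so
\[ (S-\theta_1)^\ell=\sum_{s\in S}s^\ell-\theta_1^\ell \]
is a scalar multiple of $A$. If $\ell$ did not divide $|A|$, then $x\mapsto x^\ell$ would permute $A\setminus\{1\}$. As $0<|S|<|A|-1$, some nonidentity element would have coefficient $1$ on the right and another would have coefficient $0$, a contradiction.
\end{proof}

\subsection{Triangular graphs}

The vertices of the triangular graph $T_n$ are the $2$-subsets of an $n$-set, two being adjacent when they have one point in common. For $n\geq 4$, it is an SRG with parameters $(n(n-1)/2,\,2(n-2),\,n-2,\,4)$.

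\begin{cor}
\label{cor:triangular}
For $n>4$, no abelian group contains a PDS with the parameters of $T_n$.
\end{cor}

\begin{proof}
The eigenvalues are $n-4$ and $-2$, and their difference is $n-2$. An odd prime dividing $n-2$ cannot divide $n(n-1)/2$. If there is no such prime, then $4$ divides $n-2$ and $n(n-1)/2$ is odd. In either case Lemma~\ref{lem:abelian} applies.
\end{proof}

Consequently, the next theorem gives a genuinely nonabelian PDS whenever $q>3$. The group action is classical (compare \cite{Godsil_1980}), and we include the proof so that both families of \cite{PDSS} are covered.

\begin{thm}
\label{thm:triangular}
If $q=p^d$ is a prime power congruent to $3$ modulo $4$, then $T_q$ is a Cayley graph of a group $C_p^d\rtimes C_{(q-1)/2}$.
\end{thm}

\begin{proof}
The maps $x\mapsto ux+t$ on $\GF(q)$, with $u$ a nonzero square, form such a group. It acts on $T_q$, and its order is the number of vertices. A map interchanging two points would have $u=-1$, which is a nonsquare, and a map fixing two points is the identity. Hence vertex stabilizers are trivial and the action is regular.
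\end{proof}

\subsection{The family of order $q^3$}

Let $q$ be any prime power. For $x\in F:=\GF(q^2)$, write $\bar x:=x^q$ and $N(x):=x\bar x$. We need two standard facts: the trace $x+\bar x$ takes each value in $\GF(q)$ exactly $q$ times, and the norm $N$ takes each nonzero value in $\GF(q)$ exactly $q+1$ times. The elements of norm $1$ form a cyclic group $C$ of order $q+1$, on which $\bar h=h^{-1}$.

Define
\[ G:=\{(a,b)\in F^2: b+\bar b=N(a)\},\qquad (a,b)(c,d):=(a+c,\ b+d+\bar ac).\]
This is the multiplication of the matrices
$\left(\begin{smallmatrix}1&\bar a&b\\0&1&a\\0&0&1\end{smallmatrix}\right)$,
and $G$ is closed under it because $N(a+c)=N(a)+N(c)+\bar ac+a\bar c$. So $G$ is a group of order $q^3$, with identity $(0,0)$ and $(a,b)^{-1}=(-a,\bar b)$. For $h\in C$, set
\[ X_h:=\{(a,b)\in G:\bar b+hb=0\}.\]
The inverses of the elements of $X_h$ form $X_{\bar h}$. The identity belongs to every $X_h$. Any other element has $b\neq0$ and belongs to exactly one, namely that with $h=-\bar b/b$. Therefore
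\begin{equation}
\label{eq:sum}
\sum_{h\in C}X_h=G+q.
\end{equation}

The set $X_1$ is the kernel of the homomorphism $(a,b)\mapsto a$ and has order $q$. If $h\neq1$, then on $X_h$ we have $(1-h)b=N(a)$, so $a$ determines $b$. The elements
\[ \xi_h(x):=\big((1-h)x,\ (1-\bar h)N(x)\big),\qquad x\in F,\]
lie in $X_h$ (note that $N(1-h)=2-h-\bar h$), and their first coordinates run through $F$. They are therefore all the elements of $X_h$. In particular, $X_h$ is a transversal for $X_1$, that is,
\begin{equation}
\label{eq:transversal}
|X_h|=q^2\quad\text{and}\quad X_1X_h=G\qquad(h\neq1).
\end{equation}

\begin{lemma}
\label{lem:product}
If $h,j\in C$ and none of $h$, $j$, $hj$ is $1$, then
\[ X_hX_j=(q+1)G-qX_{hj}.\]
\end{lemma}

\begin{proof}
The product $\xi_h(x)\xi_j(y)$ is $(a,b)$, where
\begin{align*}
a&=(1-h)x+(1-j)y,\\
b&=(1-\bar h)N(x)+(1-\bar j)N(y)+(1-\bar h)(1-j)\bar xy.
\end{align*}
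Put $z:=x-jy$. Using $h\bar h=j\bar j=1$, we obtain $a=(1-h)z+(1-hj)y$ and
\begin{align*}
\bar b+hjb&=(1-h)(1-j)\big(N(x)+N(y)-\bar jx\bar y-j\bar xy\big)\\
&=(1-h)(1-j)N(z).
\end{align*}
Since $hj\neq1$, the map $(x,y)\mapsto(a,z)$ is a bijection of $F^2$. For the same reason, an element $(a,b)$ of $G$ is determined by $a$ and $\bar b+hjb=N(a)-(1-hj)b$. Hence the coefficient of any given $(a,b)\in G$ in $X_hX_j$ is the number of $z\in F$ with
\[ N(z)=\frac{\bar b+hjb}{(1-h)(1-j)}.\]
Conjugation multiplies both the numerator and the denominator by $(hj)^{-1}$, so this fraction lies in $\GF(q)$. There is thus one solution if it vanishes, which is to say if $(a,b)\in X_{hj}$, and there are $q+1$ solutions otherwise.
\end{proof}

We can now prove the main theorem of \cite{PDSS}. The hypothesis $r>1$ is left implicit there: for $r=1$ the formulas describe a complete graph, which the conventions of that paper also exclude.

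\begin{thm}
\label{thm:main}
Let $q$ be a prime power, let $r$ be a divisor of $q+1$ with $1<r<q+1$, and let $H$ be the subgroup of index $r$ in $C$. Then
\[ S:=\{(a,b)\in G: b\neq0,\ -\bar b/b\in H\}\]
is a PDS in $G$ with parameters
\begin{align*}
v&=q^3, & \lambda&=r\left(\frac{q+1}{r}-1\right)^3+r-3,\\
k&=(q-1)\left(\frac{(q+1)^2}{r}-q\right), & \mu&=\left(\frac{q+1}{r}-1\right)\left(\frac{(q+1)^2}{r}-q\right).
\end{align*}
No abelian group contains a PDS with these parameters. In particular, $S$ is genuinely nonabelian.
\end{thm}

\begin{proof}
Let $m:=|H|=(q+1)/r$ and $w:=m(q+1)-q$. The set $S$ consists of the nonidentity elements of the $X_h$ with $h\in H$. It is therefore inverse-closed, of size
\[ k=(q-1)+(m-1)(q^2-1)=(q-1)w,\]
and $0<k<q^3-1$ because $H\neq C$. Put
\[ D:=\sum_{h\in H}X_h-q=S-(q-m),\qquad E:=\sum_{j\in C\setminus H}X_j.\]
By \eqref{eq:sum}, $E\equiv-D$.

If $h\in H$ and $j\notin H$, then neither $j$ nor $hj$ is $1$. So \eqref{eq:transversal} and Lemma~\ref{lem:product} give
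\[ (X_1-q)X_j\equiv-qX_j\qquad\text{and}\qquad X_hX_j\equiv-qX_{hj}\quad(h\neq1).\]
Sum over all $h\in H$ and $j\notin H$. As multiplication by $h$ permutes $C\setminus H$, the result is $DE\equiv-qmE$. Hence $D(D+qm)\equiv0$, that is,
\[ \big(S-(q-m)\big)(S+w)\equiv0.\]
By Lemma~\ref{lem:criterion}, $S$ is a PDS with eigenvalues $\theta_1=q-m$ and $\theta_2=-w$, and
\begin{align*}
\mu&=(q-1)w-(q-m)w=(m-1)w,\\
\lambda&=(m-2)w+q-m=(q+1)(m^2-3m+3)-3=r(m-1)^3+r-3.
\end{align*}
These are the stated parameters.

Finally, $\theta_1-\theta_2=qm$ and $m>1$. A prime factor of $m$ divides $q+1$ and so does not divide $q^3$. Lemma~\ref{lem:abelian} now excludes every abelian group.
\end{proof}

\begin{rem}
The group $G$ does not depend on $r$. It is the group used in \cite{PDSS}, a Sylow subgroup of ${\rm PSU}(3,q)$ in the defining characteristic: our $(a,b)$ corresponds to the matrix denoted there by $t_{-b,a}$.
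\end{rem}

\begin{example}
\label{ex:512}
Take $q=8$ and $r=3$. Then $-\bar b/b=b^7$ and $|H|=3$, so
\[ S=\{(a,b)\in\GF(64)^2: a^9=b+b^8,\ b^{21}=1\}\]
is a $(512,133,24,38)$ PDS. As a check on its size, seven of the $21$ values of $b$ lie in $\GF(8)$ and force $a=0$, while each of the other fourteen allows nine values of $a$.
\end{example}

\section{A Second Group and Future Directions}
\label{sect:future}

A computer search in \cite{PDSS} showed that two nonisomorphic groups contain PDSs with the parameters of Example~\ref{ex:512}. With the explicit set $S$, this can be proved by hand, and for all even $q$. The device of twisting a regular group by an automorphism that fixes the PDS is borrowed from \cite{FHC} and \cite{Transfer}.

\begin{thm}
\label{thm:second}
If $q$ is even, then PDSs with the parameters of Theorem~\ref{thm:main} occur in at least two nonisomorphic nonabelian groups.
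\end{thm}

\begin{proof}
In characteristic $2$ we have $(c,d)^2=(0,N(c))$. Thus $G$ has exponent $4$, and $(c,d)$ has order $4$ whenever $c\neq0$.

The automorphism $\phi(a,b):=(\bar a,\bar b)$ of $G$ has order $2$ and sends $X_h$ to $X_{\bar h}$, so it fixes $S$. Let $\varepsilon(a,b)$ be the trace of $a$ from $F$ to $\GF(2)$. Then $\varepsilon$ is a homomorphism of $G$ onto $\ZZ_2$ with $\varepsilon\circ\phi=\varepsilon$. For $g\in G$, the map
\[ \pi_g(x):=\phi^{\varepsilon(g)}(x)\,g\]
is an automorphism of $\Cay(G,S)$. We have $\pi_f\circ\pi_g=\pi_{\pi_f(g)}$ and $\pi_g(1)=g$, so these maps form a group that is regular on vertices. This group contains a PDS with the parameters of $S$, and it is nonabelian by Theorem~\ref{thm:main}.

Choose $g=(a,b)$ with $\varepsilon(g)=1$. Then $a+\bar a\neq0$, since the trace to $\GF(2)$ factors through the trace to $\GF(q)$. The map $\pi_g^2$ is right multiplication by $\phi(g)g$, whose first coordinate is $a+\bar a$. Hence $\pi_g$ has order $8$, and the new group is not isomorphic to $G$.
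\end{proof}

In the notation of the proof of Theorem~\ref{thm:main}, the parameters are
\begin{equation}
\label{eq:denniston}
\big(q^3,\ (q-1)w,\ (m-2)w+q-m,\ (m-1)w\big),\qquad w=m(q+1)-q,
\end{equation}
where $m$ divides $q+1$. The same formulas, with $q$ even and $m$ dividing $q$, give the parameters of the abelian PDSs arising from Denniston's maximal arcs \cite{Denniston_1969}. By Lemma~\ref{lem:abelian}, an abelian example with $1<m\leq q$ requires $m$ to be a power of the characteristic.

\begin{question}
Is there a PDS with parameters \eqref{eq:denniston} for a prime power $q$ and an integer $m$, $1<m<q$, that divides neither $q$ nor $q+1$?
\end{question}

\end{document}
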